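\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\full}{\mathbf{m}}

\begin{document}

\title{Continuity of the phase transition for one-dimensional \\ contact processes with sexual reproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mean-field models of sexual reproduction predict that the equilibrium density of a population jumps to zero at a critical birth rate.
We prove that this prediction fails for a class of particle systems on~$\Z$ that contains the contact process with sexual reproduction (pair creation), the triplet creation process, the cooperative contact process, and the nearest neighbor patch model of Foxall and Lanchier with patches of size two.
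For these systems, which have no stirring, the upper invariant measure is a continuous function of the rates, so it is trivial at the critical value.
Moreover, the existence of a nontrivial stationary distribution implies that finite populations can survive.
Earlier results at the critical value of non-additive systems deal with finite populations only.
We also study the patch model with large patches and a large inner birth rate.
Its density has a jump in the limit of infinite patch size, but converges to a continuous profile in an exponentially small window of dispersal rates, and the density at the true critical point tends to zero.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A population is said to have a tipping point when an arbitrarily small change in its vital rates takes it from a high equilibrium density to extinction.
The standard mechanism is a strong Allee effect, for instance the need to find a mate.
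The equation~$u' = \lambda u^2 (1 - u) - u$ has a stable equilibrium above one half for~$\lambda > 4$ and no positive equilibrium for~$\lambda < 4$.
A basic question about spatial stochastic models of sexual reproduction is whether they inherit this discontinuity.

The models of Noble~\cite{noble}, Durrett and Neuhauser~\cite{dn}, Neuhauser~\cite{neuhauser} and Foxall and Lanchier~\cite{fl} were analyzed by fixing the birth rates and sending the stirring rate, the range or the patch size to infinity.
This gives no information at the critical point of a given system.
In the physics literature, Dickman and Tom\'e~\cite{dt} reported a discontinuous transition for triplet creation with stirring, Hinrichsen~\cite{hinrichsen} argued that fluctuations exclude such transitions in one dimension, and the simulations of Park~\cite{park} support his view.

For the basic contact process, continuity is due to Bezuidenhout and Grimmett~\cite{bg}.
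They show that finite populations die out at the critical value, and self-duality turns this into a statement about the density.
See~\cite{foxall, cs} for other additive systems.
Sexual reproduction destroys additivity, and the two statements become different problems.
Extinction of finite critical populations was proved by Bezuidenhout and Gray~\cite{bgray} for a class of attractive spin systems, and recently by Durrett~\cite{durrett_b} for the~$k$-creation process.
As he points out in~\cite{durrett_a}, this leaves room for a nontrivial stationary distribution.
For nearest neighbor spin systems, Gray~\cite{gray86} identified two definitions of the critical value and proved exponential convergence away from criticality.
To our knowledge, the density at the critical value was not known for any of the non-additive examples below.

We show here that this density is zero.
The starting point is an idea from Gray's proof of ergodicity under positive rates~\cite{gray82}, which is to modify the graphical representation at the last collision of two edges.
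With sexual reproduction, two fronts can also interact without colliding, because each can mate with individuals left behind by the other.
We bound the number of these interactions by showing that, when the edge speed is zero, a small breeding population is more likely to last a long time than a single individual.
Positive correlations then imply that edges cannot retreat, and a comparison between scales shows that they must advance linearly.
This contradicts the vanishing of the speed.

The method has limits.
It does not cover stirring, so it neither confirms nor refutes the discontinuity announced in~\cite{durrett_a} for fast stirring.
For patches of size three or more we do not obtain exact continuity, only the asymptotic result of Theorem~\ref{th:patch}.

\section{Model description and main results}
\label{sec:results}

Fix integers~$k, m \geq 1$.
A configuration is a map~$\xi : \Z \to \{0, 1, \ldots, m \}$.
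We say that~$\xi$ has a \emph{group} at position~$x$ when
$$ \xi (x) = \xi (x + 1) = \cdots = \xi (x + k - 1) = m. $$
Only groups reproduce.
Let~$n_x \in \{0, 1, 2 \}$ be the number of groups at the two positions~$x - k$ and~$x + 1$, that is, immediately to the left and to the right of site~$x$.
The state at~$x$ jumps
\begin{equation}
\label{eq:model}
 i \to i + 1 \ \ \hbox{at rate} \ \beta_i (n_x) \quad (0 \leq i < m), \qquad i \to i - 1 \ \ \hbox{at rate} \ d_i \quad (0 < i \leq m),
\end{equation}
where we always assume that
$$ d_i > 0 \quad \hbox{and} \quad 0 = \beta_i (0) < \beta_i (1) \leq \beta_i (2). $$
The process is attractive.
Starting from the full configuration~$\full$, its law decreases to the upper invariant measure~$\nu$, which is called trivial when it is concentrated on the empty configuration.
The main examples are as follows.
\begin{itemize}
 \item The \emph{$k$-creation process} has~$m = 1$, $d_1 = 1$ and~$\beta_0 (n) = \lambda n / 2$.
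  The case~$k = 2$ is the contact process with sexual reproduction and the case~$k = 3$ is triplet creation.
 \item The \emph{cooperative contact process} has~$k = m = 1$ and~$\beta_0 (2) > 2 \beta_0 (1)$.
 \item The patch model~\eqref{eq:patch} below with~$N = 2$ has~$k = 1$, $m = 2$, $d_i = i$ and~$\beta_i (n) = b n (2 - i) / 2$.
\end{itemize}

\noindent{\bf Continuity of the phase transition} --
Our main result holds for all values of the rates.
\begin{theorem}
\label{th:continuity}
 For the process~\eqref{eq:model},
\begin{itemize}
 \item the measure~$\nu$ is a weakly continuous function of the birth and death rates,
 \item if~$\nu$ is nontrivial then the process starting from one group survives with positive probability.
\end{itemize}
\end{theorem}
Multiply all the birth rates by~$\lambda$, let~$\rho (\lambda)$ be the mean of~$\xi (0)$ under~$\nu$, and set
$$ \lambda_e := \inf \,\{\lambda : \rho (\lambda) > 0 \}, \qquad \lambda_f := \inf \,\{\lambda : \hbox{some finite population can survive} \}. $$
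The usual comparisons with a branching process and with oriented percolation give~$0 < \lambda_e < \infty$.
\begin{corollary}
\label{cor:critical}
 The function~$\rho$ is continuous, $\rho (\lambda_e) = 0$ and~$\lambda_f \leq \lambda_e$.
 For the~$k$-creation process, $\lambda_f = \lambda_e$.
\end{corollary}
The first sentence is immediate from the theorem.
The second also uses~\cite[Theorem~1.1]{durrett_b}: a~$k$-creation process that survives from one group dominates supercritical oriented percolation on suitable scales, and so has a nontrivial stationary distribution. \medskip

\noindent{\bf Large patches} --
In the model of~\cite{fl} with nearest neighbor dispersal, patch~$x$ holds~$\xi (x) \leq N$ individuals.
Each of them dies at rate one, and~$\xi (x)$ increases by one at rate
\begin{equation}
\label{eq:patch}
 \bigg(a \,\xi (x) (\xi (x) - 1) + \frac{b}{2} \sum_{y = x \pm 1} \xi (y) (\xi (y) - 1) \bigg) \frac{N - \xi (x)}{N (N - 1)}.
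\end{equation}
For~$a > 4$, let~$u_{\pm} := 1/2 \pm (1/4 - 1/a)^{1/2}$.
We fix~$a$ such that
\begin{equation}
\label{eq:deep}
 - \log (1 - u_+) > 2 u_+,
\end{equation}
which holds for all~$a \geq 6.18$.
Let~$\rho_N (b)$ be the mean of~$\xi (0) / N$ under the upper invariant measure and let~$b_c (N) := \inf \,\{b : \rho_N (b) > 0 \}$.
Let~$t_N$ be the expected time an isolated patch takes to go from two individuals to one, and put
$$ b_N (\lambda) := \frac{2}{N u_+^2} \,\sqrt{\lambda / t_N}, $$
which is exponentially small in~$N$.
Finally, let~$\rho_* (\lambda)$ be the density of the cooperative contact process with death rate one and birth rate~$\lambda n_x^2$.
\begin{theorem}
\label{th:patch}
 Assume~\eqref{eq:deep}. Then, as~$N \to \infty$,
 $$ \rho_N (b_N (\lambda)) \to u_+ \,\rho_* (\lambda) \quad \hbox{uniformly for~$\lambda$ in bounded sets.} $$
 The limit is continuous, and~$\rho_N (b_c (N)) \to 0$.
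\end{theorem}
Since~$\rho_* (\lambda) \to 1$ as~$\lambda \to \infty$, we have~$\liminf_N \rho_N (b) \geq u_+$ for each fixed~$b > 0$, while~$\rho_N (0) = 0$.
The theorem shows that this macroscopic jump comes from the order of the limits.

Section~\ref{sec:graphical} introduces paths and edges, and Section~\ref{sec:speed} deals with the edge speed.
Section~\ref{sec:encounter} studies the last encounter of two edges.
Section~\ref{sec:expansion} deduces that a nontrivial equilibrium expands into empty space.
The two theorems are proved in Sections~\ref{sec:block} and~\ref{sec:patch}.

\section{Graphical representation, paths and edges}
\label{sec:graphical}

Each site carries the following independent Poisson processes of marks, indexed by~$t \in \R$.
\begin{itemize}
 \item {\bf Deaths}: at rate~$d_i$, a mark that turns state~$i$ into~$i - 1$.
 \item {\bf Births}: for~$n = 1, 2$, at rate~$\beta_i (n) - \beta_i (n - 1)$, a mark that turns state~$i$ into~$i + 1$ if~$n_x \geq n$.
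\end{itemize}
Let~$\Lambda$ be the total rate of birth marks at a site.
A trajectory that obeys the marks is called a \emph{solution}.
Solutions are increasing in the initial configuration and in the birth marks, and decreasing in the death marks.
We use this order to define increasing and decreasing events.
By \emph{Harris' inequality}~\cite[Theorem~20.4]{lp}, two decreasing events, or two increasing events, are positively correlated.
The process \emph{restricted} to an interval is obtained by keeping all other sites empty.
Constants~$c, C \in (0, \infty)$ may change from line to line.

A site is \emph{cleared} during a time interval if death marks of types~$m, m - 1, \ldots, 1$ occur there in this order.
A site that is cleared and receives no birth ends up empty.
There is~$\kappa > 0$ such that
\begin{equation}
\label{eq:clear}
 P \,(\hbox{a given site is not cleared during} \ (0, u)) \leq C e^{- \kappa u}.
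\end{equation}
Let~$U_t$ be the solution starting from~$\full$ at time zero, and let~$\omega_t$ be the decreasing limit as~$s \to - \infty$ of the solution starting from~$\full$ at time~$s$.
Then~$\omega$ is a stationary solution with law~$\nu$.
It is an increasing function of the marks and is ergodic under spatial shifts.
If~$\nu$ is nontrivial then its groups have positive density, since there are no births without groups. \medskip

\noindent{\bf Paths} --
A \emph{path} of a solution~$\eta$ is a right-continuous step function~$\gamma : [s, t] \to \Z$ such that, at each time~$u$, the configuration~$\eta_u$ has a group at every position between~$\gamma (u-)$ and~$\gamma (u)$, inclusive.
A new group is joined to its parent group by a run of sites in state~$m$, so each group is the endpoint of a path going back to the initial time.
When two paths meet or change order, the intervals they sweep at that time intersect, so we can switch from one to the other.
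\begin{lemma}
\label{lem:screen}
 Let~$\eta \leq \eta'$ be solutions and let~$\gamma, \gamma_1, \gamma_2$ be paths of~$\eta$ on~$[s, t]$.
\begin{enumerate}
 \item If~$\eta = \eta'$ to the left of~$\gamma$ at time~$s$, then this remains true until time~$t$.
  The same holds for the sites to the right of~$\gamma$, and for the sites between two paths~$\gamma_1 \leq \gamma_2$.
 \item If~$\gamma_1 (s) \geq \gamma_2 (s)$ and~$\gamma_1 (t) < \gamma_2 (t)$, then~$\eta_t = \eta'_t$ on~$[\gamma_1 (t), \gamma_2 (t) + k - 1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
 The sites of the groups visited or swept by a path are in state~$m$ in both solutions.
 A mark on one side of a group reads no site on the other side.
 This proves the first part.
 For the second, let~$u$ be the last time with~$\gamma_1 (u-) \geq \gamma_2 (u-)$.
 At time~$u$, all the positions between the two paths are groups, and the first part applies from then on.
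\end{proof}
The proof only uses the marks in the region where agreement is claimed, so the lemma also applies to ordered processes with different boundary conditions outside this region. \medskip

\noindent{\bf Edges} --
Let~$\zeta$ be either~$\omega_0$ or~$\full$ and let~$Z$ be the solution starting from~$\zeta$.
Let~$R^x_t$ be the position of the rightmost group of the solution~$A$ that starts from~$\zeta \,\ind_{(- \infty, x + k - 1]}$.
Let~$L^x_t$ be the position of the leftmost group of the solution~$B$ that starts from~$\zeta \,\ind_{[x, \infty)}$.
By reflection, $R^x - x$ and~$x - L^x$ have the same law.
Lemma~\ref{lem:screen} gives
\begin{equation}
\label{eq:edge}
 Z_t = A_t \ \hbox{on} \ (- \infty, R^x_t + k - 1] \quad \hbox{and} \quad Z_t = B_t \ \hbox{on} \ [L^x_t, \infty).
\end{equation}
For the~$k$-creation process, the use of extreme groups in place of extreme individuals and a version of the next lemma appear in~\cite{durrett_b}.
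\begin{lemma}
\label{lem:finite}
 Let~$F$ be the solution starting from~$\zeta \,\ind_{[x, x' + k - 1]}$.
 If~$R^{x'}_s - L^x_s \geq k$ for all~$s \leq t$ then, until time~$t$, the solution~$F$ has extreme groups at~$L^x_s$ and~$R^{x'}_s$ and agrees with~$Z$ between them.
\end{lemma}
\begin{proof}
 There is a group in~$F_0$.
 As long as~$F$ has a group, the claims follow from~\eqref{eq:edge} and from Lemma~\ref{lem:screen} applied to~$F$ and each of the two half-line solutions.
 A death can only destroy all the groups if they share a site, which forces~$R^{x'} - L^x < k$.
\end{proof}

\noindent{\bf Sweeps} --
The following event gets rid of the individuals left behind by an edge.
Let~$I = [x_1, x_2]$ with~$x_2 - x_1 \geq 2k$, and let~$s + 1 \leq n \leq s + 2$.
For~$y \geq x_1$, let~$T^+ (y)$ be the first time by which birth marks have occurred, after time~$n$, successively at~$x_1, x_1 + 1, \ldots, y$.
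A solution that is empty on~$[x_1, \infty)$ at time~$n$ is empty on~$[y, \infty)$ before~$T^+ (y)$.
For~$y \leq x_2$, define~$T^- (y)$ likewise from~$x_2, x_2 - 1, \ldots, y$.
We say that~$I$ is \emph{swept} from~$s$ to~$n$ when
\begin{itemize}
 \item during~$(s, n]$, each site of~$I$ is cleared and has no birth mark,
 \item each~$y > x_2$ is cleared during~$(n, T^+ (y - 2k))$ and each~$y < x_1$ during~$(n, T^- (y + 2k))$.
\end{itemize}
Each of these conditions is decreasing and has positive probability.
Since the times~$T^{\pm} - n$ are gamma variables, the failure probabilities are summable by~\eqref{eq:clear}.
By Harris' inequality, a sweep is therefore a decreasing event whose probability is bounded below in terms of~$|I|$ and the rates.

\section{The edge speed}
\label{sec:speed}

From now until the end of Section~\ref{sec:expansion}, we assume that~$\nu$ is nontrivial.
Start from state~$m$ on~$(- \infty, 0]$ and zero elsewhere.
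Let~$r_t$ be the rightmost occupied site, $r^*_t := \max_{s \leq t} r_s$, and let~$g_t$ be the position of the rightmost group.
Refilling the half-line to the left of~$r_s$ can only increase the process, so the subadditive ergodic theorem~\cite[Theorem~VI.2.6]{liggett} gives
$$ r_t / t \to \alpha \in [- \infty, \infty) \quad \hbox{almost surely.} $$
The edge~$g$ moves right by at most~$k$ at rate at most~$\Lambda$, and there are no births beyond~$g + k$.
Together with~\eqref{eq:clear}, this shows that for a stopping time~$\tau$, an~$\mathcal F_{\tau}$-measurable~$x \geq g_{\tau}$, and~$v \geq 1$,
\begin{equation}
\label{eq:stray}
 E \,((r_{\tau + v} - x)^+ \mid \mathcal F_{\tau}) \leq C v + C \,(r_{\tau} - x)^2 \,e^{- \kappa v}.
\end{equation}
\begin{lemma}
\label{lem:speed}
 We have~$\alpha \geq 0$ and~$g_t / t \to \alpha$ almost surely.
 Also, $E \,r_{\tau} \geq 0$ for every bounded stopping time~$\tau$.
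\end{lemma}
\begin{proof}
 Suppose that~$\alpha < - c < 0$.
 Two populations separated by an empty site do not interact.
 Hence, for large~$n$, with positive probability the solution starting from~$\full \,\ind_{\{|x| > n \}}$ is empty on~$[- ct, ct]$ at all times~$t$.
 Independently, $[- n, n]$ is emptied during~$(-1, 0]$ with positive probability.
 By ergodicity, some translate of the joint event occurs.
 Then~$\omega_t (0) = 0$ for all large~$t$, which contradicts stationarity.

 Suppose next that, with positive probability, $g_t \leq (\alpha - \ep) t$ at arbitrarily large times.
 Apply~\eqref{eq:stray} at the first such time~$\tau$ after~$n$, with~$x = (\alpha - \ep) \tau$ and~$v = \sqrt{\tau}$.
 We get~$r_{\tau + v} \leq (\alpha - \ep / 2) \tau$ with a probability bounded away from zero as~$n \to \infty$, which is impossible.

 Finally, refilling at successive copies of~$\tau$ bounds~$r$ by a random walk with steps distributed as~$r_{\tau}$.
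 So~$E \,r_{\tau} < 0$ would give~$\alpha < 0$.
\end{proof}
When the speed is zero, both a population and a gap can be maintained in a wide strip at a small exponential cost.
\begin{lemma}
\label{lem:strip}
 Assume that~$\alpha = 0$.
 There are~$w \geq 2k$ and~$c > 0$ such that, for all~$u \geq 0$, each of the following events has probability at least~$c \,e^{- \kappa u / 4}$.
\begin{enumerate}
 \item The process restricted to~$[- w, w]$, starting from any one group, has a group until time~$u$.
 \item The process that starts empty on~$[- w, w]$, with all other sites frozen in state~$m$, leaves site~$0$ empty until time~$u$.
\end{enumerate}
\end{lemma}
\begin{proof}
 Let~$w = \lfloor \ep T \rfloor$, with~$\ep$ small and then~$T$ large.
 Let~$F^-$ and~$F^+$ start from state~$m$ on the intervals~$[- 2w/3, - w/3]$ and~$[w/3, 2w/3]$.
 By Lemmas~\ref{lem:finite} and~\ref{lem:speed}, with probability at least one half, both have a group until time~$T$ and they stay inside~$(- w, 0)$ and~$(0, w)$, respectively.

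 In particular, the restricted process starting from the full interval has a group at time~$T$ with probability at least one half.
 In one unit of time, a group persists, or produces a group at a prescribed adjacent position, with probability bounded below.
 By Harris' inequality, a single group thus produces groups at both ends of the interval at time~$2w$ with probability at least~$e^{- Cw}$, where~$C$ depends only on the rates.
 By Lemma~\ref{lem:screen}, its process then equals the one starting from the full interval.
 Using Harris' inequality again, it has a group at time~$T$ with probability at least~$e^{- Cw} / 2$.
 Iterating gives the first claim.

 For the second, we may add state~$m$ on~$\{|x| \geq w / 3 \}$ at time zero.
 On the event above, the frozen process agrees with~$F^- \vee F^+$ between a path of~$F^-$ and a path of~$F^+$, so site~$0$ stays empty until time~$T$.
 In one more unit of time, the interval is cleared without births with probability at least~$e^{- Cw}$.
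 We iterate again.
\end{proof}

\section{The last encounter of two edges}
\label{sec:encounter}

In this section~$\alpha = 0$.
With~$w$ as in Lemma~\ref{lem:strip}, put~$W := 3w + 1$ and~$D := 2W + 2k$.
Fix~$\zeta \in \{\omega_0, \full \}$, two integers~$x, x'$ and a time~$t$.
Write~$R = R^x$ and~$L = L^{x'}$, and let~$A$ and~$B$ be the corresponding half-line solutions.
A time~$s$ is an \emph{encounter} when~$L_s - R_s \leq D$.
Our goal is to show that two edges that have met are unlikely to leave a large gap between them.
\begin{proposition}
\label{prop:gap}
 For each~$\ep > 0$ there is~$M$ such that, for all~$\zeta, x, x', t$ as above and all~$z \in \Z$,
 $$ P \,(\hbox{there is an encounter in} \ [0, t], \ R_t < z - M \ \hbox{and} \ L_t > z + M) \leq \ep. $$
\end{proposition}
We first count the opportunities for~$A$ and~$B$ to interact after their last encounter.
Let~$y \in \Z$ and let~$i, u \geq 0$ be integers.
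Call~$(y, i, u)$ a \emph{near miss} when
\begin{itemize}
 \item $A$ has a group at a position within distance~$k$ of~$y$ at some time~$s \in [i, i + 1)$,
 \item $B$ has a group within distance~$3k$ of~$y$ at some time in~$[s, (i + u + 1) \wedge t]$,
 \item site~$y$ is not cleared during~$(i + 1, i + u)$,
\end{itemize}
or when this holds with~$A$ and~$B$ exchanged.
This is an increasing event.
Let~$\mathcal N$ be the number of near misses~$(y, i, u)$ for which there is no encounter in~$[i, t]$.
\begin{lemma}
\label{lem:miss}
 We have~$E \,\mathcal N \leq C$, uniformly in~$\zeta, x, x'$ and~$t$.
\end{lemma}
\begin{proof}
 By symmetry, we only count the near misses in which~$A$ comes first.
 Let~$H (y, i, u)$ be the event that~$[i, t]$ contains an encounter, and that every encounter~$s \in [i, t]$ satisfies~$s \leq i + u + 3$ and~$|R_s - y| \leq W$.
 For given~$u$, at most~$(2W + 1)(u + 4)$ of these events can occur together.
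 It is therefore enough to prove that
\begin{equation}
\label{eq:miss}
 P \,((y, i, u) \ \hbox{is a near miss, no encounter in} \ [i, t]) \leq C e^{- \kappa u / 4} \,P \,(H (y, i, u)).
\end{equation}
 The idea is to replace the surviving individual at~$y$ by a breeding population.

 Let~$\theta$ be the first time in~$[i, i + 1)$ at which~$A$ has a group within distance~$k$ of~$y$.
 We condition on~$\mathcal F_{\theta}$ and may assume that~$\theta \leq t$ and that there is no encounter in~$[i, \theta]$.
 In particular, $L_{\theta} > y + W + k$.
 Split~$[y - W, y + W]$ into the \emph{core}~$[y - w, y + w]$ and two \emph{buffers} of~$2w + 1$ sites each, and put~$\theta' := \theta + u + 2$.
 Let~$\bar A \leq A$ and~$\bar B \leq B$ be obtained by keeping the core empty during~$[\theta, \theta']$.
 Let~$E_0$ be the event that
\begin{enumerate}
 \item[(a)] the edges of~$\bar A$ and~$\bar B$ have no encounter in~$[\theta, t]$, and
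 \item[(b)] the edge~$L$ enters~$(- \infty, y + W + k]$ by time~$(\theta + u + 1) \wedge t$.
\end{enumerate}
 Since~$L$ moves left by at most~$k$ at a time, no group of~$B$ meets~$(- \infty, y + W]$ up to and including the entrance time in~(b).
 Hence~(b) depends only on the marks to the right of~$y + W$.
 It follows that~$E_0$ does not depend on the core marks in~$(\theta, \theta']$ and is decreasing in the buffer marks.
 By~\eqref{eq:clear}, the conditional probability of the event on the left of~\eqref{eq:miss} is at most
\begin{equation}
\label{eq:miss-1}
 C e^{- \kappa u} \,P \,(E_0 \mid \mathcal F_{\theta}).
\end{equation}

 Let~$E_1$ be the event that each buffer is cleared without birth marks during both~$(\theta, \theta + 1]$ and~$(\theta' - 1, \theta']$, and satisfies the second event of Lemma~\ref{lem:strip} in between.
 This is a decreasing event of the buffer marks, with probability at least~$c \,e^{- \kappa u / 2}$.
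 Let~$E_2$ be the event that the process restricted to the core, starting from the group of~$A_{\theta}$ near~$y$, has a group until time~$\theta' - 1$, and that the core is then cleared without birth marks by time~$\theta'$.
 This event depends on the core marks only, and has probability at least~$c \,e^{- \kappa u / 4}$.
 By independence and Harris' inequality for the buffer marks,
\begin{equation}
\label{eq:miss-2}
 P \,(E_0 \cap E_1 \cap E_2 \mid \mathcal F_{\theta}) \geq c \,e^{- 3 \kappa u / 4} \,P \,(E_0 \mid \mathcal F_{\theta}).
\end{equation}

 Suppose that all three events occur.
 The buffers have no births until time~$\theta + 1$, and their midpoints are empty from then until time~$\theta'$.
 So~$A = \bar A$ and~$B = \bar B$ outside the two midpoints until time~$\theta'$, and everywhere afterwards.
 Moreover, $B$ has no group between the midpoints during~$[\theta, \theta']$.
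 By~(a), an encounter in~$[\theta, t]$ can then only happen by time~$\theta'$ and with~$|R - y| \leq W$.
 By~(b) and~$E_2$, there is an encounter.
 Thus~$H (y, i, u)$ occurs, and~\eqref{eq:miss} follows from~\eqref{eq:miss-1} and~\eqref{eq:miss-2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
 Let~$G$ be the event in the statement.
 Let~$\sigma_1$ be the first encounter, $n_j := \lfloor \sigma_j \rfloor + 2$, and~$\sigma_{j + 1}$ the first encounter at or after time~$n_j$.
 The events
 $$ G_j := \{n_j \leq t, \ \hbox{no encounter in} \ [n_j, t], \ R_t < z - M, \ L_t > z + M \} $$
 are disjoint.
 They cover~$G$, except for the part~$G'$ on which there is an encounter in~$(t - 2, t]$. \medskip

 \noindent{\bf Step 1} --
 On~$G'$, at some time in~$(t - 2, t]$ we have~$R \geq z - D$ or~$L \leq z$, say the former.
 With probability tending to one as~$M \to \infty$, there are~$k$ consecutive sites in~$(z - M/2, z - D)$ without birth marks during~$(t - 2, t]$.
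 Then~\eqref{eq:edge} gives~$Z_t = A_t$ to the left of~$z - M/2$, so~$\omega_t \leq Z_t$ has no group in~$[z - M, z - M/2 - k]$.
 Hence~$P \,(G') \to 0$ uniformly as~$M \to \infty$. \medskip

 \noindent{\bf Step 2} --
 Let~$\mathcal N_j$ be the number of near misses with~$i \geq n_j$, so that~$\mathcal N_j \leq \mathcal N$ on~$G_j$.
 Let~$S_j$ be the event that
 $$ I = [x_1, x_2] := [R_{\sigma_j}, R_{\sigma_j} + D + k - 1] $$
 is swept from~$\sigma_j$ to~$n_j$.
 Fix~$K$ and put~$G_j^* := G_j \cap \{\mathcal N_j \leq K \} \cap S_j$.
 Given~$\mathcal F_{\sigma_j}$, these three events are decreasing, so
\begin{equation}
\label{eq:gap-1}
 P \,(G_j \cap \{\mathcal N_j \leq K \}) \leq C \,P \,(G_j^*).
\end{equation}
 At time~$\sigma_j$, we have~$Z = A$ up to and including the first~$k$ sites of~$I$, and~$Z = B$ from its last~$k$ sites on.
 On~$S_j$ this persists until time~$n_j$, when~$I$ is empty.
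 Let~$\tilde A \leq A$ and~$\tilde B \leq B$ be the solutions starting at time~$n_j$ from the parts of~$Z$ to the left and to the right of~$I$. \medskip

 \noindent{\bf Step 3} --
 Assume~$S_j$, and suppose that~$\tilde A_s (y) > 0$ and~$\tilde B_s (y') > 0$ with~$|y - y'| \leq 2k$ and~$s \leq t$.
 Then~$\tilde A$ has had a birth at~$y$ since time~$n_j$.
 This is clear if~$y \geq x_1$.
 If~$y < x_1$ then~$T^- (y + 2k) \leq s$, because~$\tilde B$ has reached~$y'$, so~$y$ has been cleared and must have had a birth.
 Likewise, $\tilde B$ has had a birth at~$y'$.
 Consider the last such births before time~$s$, and say that the one at~$y$ is the earlier, at time~$s'$.
 Site~$y$ is not cleared during~$(s', s)$.
 Thus~$(y, \lfloor s' \rfloor, \lfloor s \rfloor - \lfloor s' \rfloor)$ is one of the near misses counted by~$\mathcal N_j$. \medskip

 \noindent{\bf Step 4} --
 Let~$\mathcal C$ be the set of triples (type of mark, site, time~$s \in (n_j, t]$) whose map~$\psi$ satisfies
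 $$ \psi (\tilde A_{s-} \vee \tilde B_{s-}) \neq \psi (\tilde A_{s-}) \vee \psi (\tilde B_{s-}). $$
 Such a mark is a birth mark that changes neither~$\tilde A$ nor~$\tilde B$, and both solutions have an occupied site within distance~$k$ of it.
 By Step~3, the Poisson intensity~$|\mathcal C|$ of this set is at most~$K' := \Lambda (2k + 1) K$ on~$G_j^*$.
 Deleting the marks that fall in~$\mathcal C$ does not change~$\tilde A$, $\tilde B$ or~$\mathcal C$, and preserves the decreasing event~$G_j^*$.
 The multivariate Mecke formula~\cite[Theorem~4.4]{lp} therefore gives
 $$ P \,(G_j^*, \ \hbox{exactly~$n$ marks in} \ \mathcal C) \leq \frac{(K')^n}{n!} \ P \,(G_j^*, \ \hbox{no mark in} \ \mathcal C), $$
 and summing over~$n$,
\begin{equation}
\label{eq:gap-2}
 P \,(G_j^*) \leq e^{K'} P \,(G_j^*, \ \hbox{no mark in} \ \mathcal C).
\end{equation}
 On the last event, $Z_t = \tilde A_t \vee \tilde B_t$.
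 A group of~$Z_t$ with position in~$[z - M, z + M]$ is a group of neither~$\tilde A_t$ nor~$\tilde B_t$, so it contains occupied sites of both.
 By Step~3 there are at most~$kK$ such groups. \medskip

 \noindent{\bf Conclusion} --
 Summing~\eqref{eq:gap-1} and~\eqref{eq:gap-2} over the disjoint events~$G_j$ and using Lemma~\ref{lem:miss},
 $$ P \,(G) \leq P \,(G') + C / K + C e^{K'} P \,(\omega_t \ \hbox{has at most~$kK$ groups in} \ [z - M, z + M]). $$
 We take~$K$ large and then, by the ergodic theorem, $M$ large.
\end{proof}
From now on, edges are taken with~$\zeta = \omega_0$ unless otherwise stated.
\begin{corollary}
\label{cor:infinity}
 If~$\alpha = 0$ then~$R^0_t \to \infty$ in probability.
\end{corollary}
\begin{proof}
 Let~$p_x (t)$ be the probability that~$R^x$ and~$L^{- x}$ have no encounter in~$[0, t]$.
 By Harris' inequality, reflection and Proposition~\ref{prop:gap},
\begin{equation}
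\label{eq:square}
 P \,(R^0_t < - x - M)^2 \leq P \,(R^x_t < - M, \ L^{- x}_t > M) \leq \ep + p_x (t).
\end{equation}
 Since~$p_x (0) \to 0$ as~$x \to \infty$, we get~$\sup_t P \,(R^0_t < - n) \to 0$ as~$n \to \infty$.
 Now fix~$x < 0$.
 By what we just proved, $\liminf_j \,(L^{- x}_j - R^x_j) < \infty$ almost surely along integer times.
 Whenever this difference is at most~$n$, an encounter follows within one unit of time with probability at least~$c (n) > 0$.
 The conditional Borel--Cantelli lemma gives~$p_x (t) \to 0$.
 Since~$x$ and~$\ep$ are arbitrary and~$M$ depends only on~$\ep$, the result follows from~\eqref{eq:square}.
\end{proof}

\section{Expansion of the stationary process}
\label{sec:expansion}

This section provides the input of the block construction.
\begin{proposition}
\label{prop:expansion}
 Assume that~$\nu$ is nontrivial.
 For each~$\delta > 0$, there are arbitrarily large integers~$J$ and times~$T$ such that, with probability at least~$1 - \delta$,
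 $$ R^0_T \geq 4J, \qquad R^0_s > - J / 2 \ \ \hbox{for all} \ s \leq T, \qquad r^*_T \leq 10^5 J. $$
\end{proposition}
The main case is~$\alpha = 0$, which we assume in the next four lemmas.
The spatial scale at time~$t$ is
$$ \ell (t) := \max \,\{n \in \Z : P \,(r^*_t \geq n) \geq 1/2 \}. $$
It tends to infinity by Corollary~\ref{cor:infinity}.
By the strong Markov property,
\begin{equation}
\label{eq:tail}
 P \,(r^*_t \geq j (\ell (t) + 1)) \leq 2^{- j}, \quad \hbox{so} \quad E \,r^*_t \leq 2 (\ell (t) + 1), \quad E \,(r^*_t)^2 \leq 6 (\ell (t) + 1)^2.
\end{equation}
\begin{lemma}
\label{lem:dip}
 As~$t \to \infty$, we have~$P \,(R^0_s \leq - 2 \ell (t) \ \hbox{for some} \ s \leq t) \to 0$.
\end{lemma}
\begin{proof}
 Let~$\ell = \ell (t)$ and let~$\tau \leq t$ be the first such time.
 By Harris' inequality, with conditional probability at least~$c$, the interval~$I = [- 2 \ell + k, - 2 \ell + 3k]$ is swept from~$\tau$ to~$\tau + 1$ and the solution starting at time~$\tau$ from state~$m$ on~$(- \infty, - 2 \ell + 3k]$ advances by at most~$\ell$ before time~$t$.
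 The individuals to the right of~$I$ at time~$\tau$ form no group, and the sweep removes each of them before the population on the left comes within distance~$2k$.
 So they never take part in a birth, and~$R^0_t \leq - \ell + 3k < 0$.
 The probability in the statement is thus at most~$P \,(R^0_t < 0) / c$.
\end{proof}
\begin{lemma}
\label{lem:advance}
 For all large~$t$, we have~$P \,(g_t \geq \ell (t) / 9) \geq 1/200$.
\end{lemma}
\begin{proof}
 Let~$\ell = \ell (t)$, let~$\tau$ be the first time at which~$g \leq - \ell / 2$, and let~$p := P \,(\tau > t)$.
 Apply Lemma~\ref{lem:speed} to the stopping time equal to~$\tau + \sqrt{\ell}$ if~$\tau \leq t$ and to~$t$ otherwise.
 By~\eqref{eq:stray}, \eqref{eq:tail} and the Cauchy--Schwarz inequality,
 $$ 0 \leq - (1 - p) \,\ell / 2 + \sqrt{6p} \ \ell + o (\ell), $$
 so~$p \geq 1/30$ for large~$t$.
 Now take~$\zeta = \full$, $x = 1 - k$ and~$x' = \lfloor \ell / 4 \rfloor$, so that~$R^x = g$.
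 The events~$\{r^*_t \geq \ell \}$ and~$\{L^{x'}_s < 3 \ell / 4 \ \hbox{for all} \ s \leq t \}$ are increasing, so both occur with probability at least~$1/60$.
 They force an encounter, because there is a group at~$\ell - k$ when~$r$ first reaches~$\ell$.
 Harris' inequality and Proposition~\ref{prop:gap} with~$z = \lfloor \ell / 8 \rfloor$ give, for large~$t$,
 $$ P \,(g_t < \ell / 9)^2 \leq P \,(R^x_t < z - M, \ L^{x'}_t > z + M) \leq 59/60 + \ep. $$
 The lemma follows by taking~$\ep$ small.
\end{proof}
Write~$R^x_{s, t}$ for the edge started from~$\omega_s$ at time~$s$.
Let also~$\Gamma^x_{s, t} \geq R^x_{s, t}$ be the supremum of the endpoints of the paths of~$\omega$ on~$[s, t]$ that start in~$(- \infty, x]$.
For~$X = R$ and for~$X = \Gamma$,
\begin{equation}
\label{eq:flow}
 X^0_{0, s} \geq x \quad \hbox{implies that} \quad X^0_{0, t} \geq X^x_{s, t} \ \ \hbox{for all} \ t \geq s.
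\end{equation}
For~$R$ this follows from~\eqref{eq:edge}.
For~$\Gamma$, extend the later path back to time zero and switch paths if they cross.
\begin{lemma}
\label{lem:chain}
 Let~$X$ be~$R$ or~$\Gamma$, let~$t_n \to \infty$ and let~$v_n$ be positive integers.
 Suppose that~$Q_n$ is an event of the marks in~$(0, t_n]$ with
 $$ P \,(Q_n) \geq p > 0 \quad \hbox{and} \quad P \,(Q_n \cap \{X^0_{0, t_n} < v_n \}) \to 0. $$
 Then, for each integer~$K \geq 1$, $\limsup_n P \,(X^0_{0, K t_n} < p K v_n / 2) \leq 4 / (pK)$.
\end{lemma}
\begin{proof}
 Let~$x_0 = 0$.
 Let~$x_{i + 1} = x_i + v_n$ if the translate of~$Q_n$ by~$(x_i, i t_n)$ occurs, and~$x_{i + 1} = x_i$ otherwise.
 Then~$x_K / v_n$ is binomial with parameters~$K$ and~$P \,(Q_n)$.
 Each~$x_i$ takes at most~$K + 1$ values.
 So by Corollary~\ref{cor:infinity}, \eqref{eq:flow} and a union bound, $X^0_{0, i t_n} \geq x_i$ for all~$i \leq K$ with probability tending to one.
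 We conclude by Chebyshev's inequality.
\end{proof}
The next step is to rule out a slowly varying scale.
\begin{lemma}
\label{lem:growth}
 There is an integer~$K$ such that~$\limsup_{t \to \infty} \ell (Kt) / \ell (t) > 1000$.
\end{lemma}
\begin{proof}
 Suppose not. Then~$\ell (t) = t^{o (1)}$. \medskip

 \noindent{\bf Step 1} --
 We show that the process forgets its initial state on the scale~$\ell (t)$.
 Let~$v := \lfloor \ell (t) / 20 \rfloor$ and let~$V$ be the decreasing event that no path of~$\omega$ on~$[0, t]$ starts in~$(0, v]$.
 On~$V$ we have~$\Gamma^0_{0, t} = \Gamma^v_{0, t}$, so
\begin{equation}
\label{eq:cap}
 P \,(V) \,P \,(\Gamma^0_{0, t} < v) \leq P \,(\Gamma^v_{0, t} < v) \leq P \,(R^0_t < 0) \to 0.
\end{equation}
 Off~$V$, let~$\gamma$ be such a path.
 By Lemma~\ref{lem:screen}, filling~$(- \infty, 0]$ at time zero does not change~$\omega$ to the right of~$\gamma$.
 If~$g_t > \gamma (t)$, the path leading to~$g_t$ is therefore a path of~$\omega$ after its last crossing with~$\gamma$.
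 In all cases~$\Gamma^v_{0, t} \geq g_t$ off~$V$.
 By translation invariance and~\eqref{eq:cap},
 $$ P \,(g_t \geq 2v, \ \Gamma^v_{0, t} < 2v) \leq \min \,(P \,(V), P \,(\Gamma^0_{0, t} < v)) \to 0. $$
 By Lemma~\ref{lem:advance}, we may apply Lemma~\ref{lem:chain} to~$\Gamma$ with~$p = 1/200$ and time step~$t / K$.
 Since~$K$ is arbitrary and~$\ell (t / K) \geq \ell (t) / 2000$ for large~$t$, we get~$\Gamma^0_{0, t} / \ell (t) \to \infty$ in probability.
 Together with its mirror image and the second part of Lemma~\ref{lem:screen}, this gives
\begin{equation}
\label{eq:forget}
 P \,(U_t = \omega_t \ \hbox{on} \ [- 6 \ell (t), 6 \ell (t)]) \to 1.
\end{equation}

 \noindent{\bf Step 2} --
 Let~$\hat R \geq R^0_{t, 2t}$ be the rightmost group at time~$2t$ of the solution starting from~$U_t \,\ind_{(- \infty, k - 1]}$ at time~$t$.
 It depends only on the marks in~$(0, 2t]$.
 By Lemmas~\ref{lem:finite} and~\ref{lem:dip}, with probability tending to one, the solution starting from~$\omega_t \,\ind_{[- 5 \ell (t), k - 1]}$ at time~$t$ has a group at time~$2t$.
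 By~\eqref{eq:forget} and Lemma~\ref{lem:screen}, it follows that~$P \,(\hat R = R^0_{t, 2t}) \to 1$.

 Let~$\mu (t)$ be the largest integer with~$P \,(R^0_t \geq \mu (t)) \geq 1/2$, which tends to infinity.
 By Corollary~\ref{cor:infinity} and~\eqref{eq:flow}, Lemma~\ref{lem:chain} applies to~$R$ with time step~$2t$, the event~$\{\hat R \geq \mu (t) \}$ and~$p = 1/2$.
 Taking~$K = 32$, we get~$\mu (64 t) \geq 8 \mu (t)$ for all large~$t$.
 As~$\mu (t) \leq \ell (t) + k$, this contradicts~$\ell (t) = t^{o (1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
 Suppose first that~$\alpha > 0$.
 By Lemmas~\ref{lem:finite} and~\ref{lem:speed}, with positive probability a long full interval has groups forever and its right edge has speed~$\alpha$.
 A group can fill any given interval in one unit of time, so this interval is full in~$\omega_0$ with positive probability.
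 By ergodicity, both events occur for some translate to the left of the origin.
 Hence~$\liminf R^0_t / t \geq \alpha$, and we take~$T$ large and~$J = \lfloor \alpha T / 5 \rfloor$.

 Suppose now that~$\alpha = 0$.
 By Lemma~\ref{lem:growth}, there are~$s_n \to \infty$ and~$t_n = K s_n$ such that
 $$ \ell_n := \ell (t_n) \geq 1000 \,\ell (s_n). $$
 Corollary~\ref{cor:infinity}, Lemma~\ref{lem:dip} and~\eqref{eq:flow} show that, for each fixed~$K'$,
\begin{equation}
\label{eq:nodip}
 P \,(R^0_s > - 2 \ell (s_n) \ \hbox{for all} \ s \leq K' t_n) \to 1.
\end{equation}
 So, with probability tending to one, the solution starting from~$\omega_0 \,\ind_{[- 5 \ell (s_n), k - 1]}$ has a group at time~$t_n$.
 In that case, by Lemma~\ref{lem:screen}, filling~$(- \infty, - 5 \ell (s_n))$ at time zero does not change~$R^0_{t_n}$.
 Let~$Q_n$ be the event that this full half-line alone produces at time~$t_n$ a group at or beyond~$\lceil \ell_n / 10 \rceil$.
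 Lemma~\ref{lem:advance} gives~$P \,(Q_n) \geq 1/200$, and then Lemma~\ref{lem:chain} gives
 $$ \limsup_n \,P \,(R^0_{K' t_n} < K' \ell_n / 4000) \leq 800 / K'. $$
 Finally, $r^*_{K' t_n}$ is dominated by a sum of~$K'$ independent copies of~$r^*_{t_n}$.
 By~\eqref{eq:tail}, it exceeds~$3 K' (\ell_n + 1)$ with probability at most~$6 / K'$.
 In view of~\eqref{eq:nodip}, the proposition holds with~$T = K' t_n$ and~$J = \lfloor K' \ell_n / 20000 \rfloor$, for~$K'$ large and then~$n$ large.
\end{proof}

\section{Block construction and proof of Theorem~\ref{th:continuity}}
\label{sec:block}

Proposition~\ref{prop:expansion} involves~$\omega$, which depends on the whole past.
We now turn it into a condition on a finite Markov chain.
Given~$J$ and a configuration~$\zeta$ on~$[- J, J]$, let~$\xi^{\zeta}$ be the process that starts from~$\zeta$, with all other sites empty, and is restricted to~$[- 10^6 J, 10^6 J]$.
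For a set~$\mathcal G$ of configurations on~$[- J, J]$, say that an interval of the same length is \emph{good} when the configuration on it is a translate of an element of~$\mathcal G$.
\begin{lemma}
\label{lem:criterion}
 Assume that~$\nu$ is nontrivial and let~$\ep \in (0, 1)$.
 There are arbitrarily large~$J$, a time~$T$ and a nonempty increasing set~$\mathcal G$ such that, for all~$\zeta \in \mathcal G$,
\begin{enumerate}
 \item $P \,([- 3J, - J] \ \hbox{and} \ [J, 3J] \ \hbox{are good in} \ \xi^{\zeta}_T) \geq 1 - 3 \ep$,
 \item $P \,(\xi^{\zeta}_T \in E) \geq \nu (E) - \ep$ for every increasing event~$E$ depending on the sites in~$[- J, J]$.
\end{enumerate}
\end{lemma}
\begin{proof}
 Take~$\delta = \ep^2 / 6$ in Proposition~\ref{prop:expansion} and let~$F$ be the solution starting from~$\omega_0 \,\ind_{[- J, J]}$.
 Using six translates and reflections of the event in the proposition, the following hold with probability at least~$1 - \ep^2$.
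 First, $F$ stays in the box.
 Second, $F_T = \omega_T$ on~$[- 3J, 3J]$ by Lemma~\ref{lem:finite}.
 Third, $\omega_T = U_T$ on this interval by Lemma~\ref{lem:screen}, since the paths leading to~$R^0_T$ and~$L^0_T$ cross.

 Let~$\mathcal G$ be the set of all~$\zeta$ such that
 $$ P \,(\xi^{\zeta}_T = U_T \ \hbox{on} \ [- 3J, 3J]) \geq 1 - \ep. $$
 This set is increasing.
 Since~$\omega_0$ is independent of the later marks, Markov's inequality shows that~$[- J, J]$ is good with~$\nu$-probability at least~$1 - \ep$.
 Both claims now follow from~$U_T \geq \omega_T$.
\end{proof}
We use the standard comparison with oriented percolation~\cite[Section~4]{durrett95}, \cite{lss} in the following form.
Suppose that an attractive, translation invariant, finite range system satisfies the first claim of Lemma~\ref{lem:criterion} with~$4 \ep$ in place of~$3 \ep$.
The range of dependence between the blocks is an absolute constant.
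Hence there is a function~$\chi (\ep)$, which tends to zero with~$\ep$ and does not depend on the system, such that
\begin{itemize}
 \item starting from one good interval, the system survives with probability at least~$1 - \chi (\ep)$,
 \item starting from the full configuration, the interval~$[- J, J]$ is good at any given time~$2nT$ with probability at least~$1 - \chi (\ep)$, and so also under the upper invariant measure.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:continuity}]
 If~$\nu$ is nontrivial, then the comparison gives survival from the full interval~$[- J, J]$, which one group can produce.
 This proves the second claim.

 Let~$\nu_n$ be the upper invariant measures for rates that converge to the given ones, and let~$E$ be an increasing cylinder event.
 Since~$\nu (E) = \inf_t P \,(U_t \in E)$ is an infimum of continuous functions of the rates, $\limsup \nu_n (E) \leq \nu (E)$.
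 This is all we need when~$\nu$ is trivial.
 Otherwise, apply Lemma~\ref{lem:criterion} with~$J$ so large that~$E$ depends only on~$[- J, J]$.
 Its claims concern a finite Markov chain at a fixed time.
 For large~$n$, they therefore hold for the~$n$th system with lower bounds~$1 - 4 \ep$ and~$\nu (E) - 2 \ep$.
 Running this system from~$\nu_n$ for a time~$T$, we find
 $$ \nu_n (E) \geq (1 - \chi (\ep)) (\nu (E) - 2 \ep). $$
 Since~$\ep$ is arbitrary, $\nu_n (E) \to \nu (E)$.
 Increasing cylinder events determine weak convergence, so the proof is complete.
\end{proof}

\section{Large patches and proof of Theorem~\ref{th:patch}}
\label{sec:patch}

We show that, on the time scale of patch extinctions, the occupied patches evolve like a cooperative contact process.
Lemma~\ref{lem:criterion} then controls the stationary distribution. \medskip

\noindent{\bf An isolated patch} --
When~$b = 0$, a patch in state~$j$ has death rate~$j$ and birth rate
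$$ a_j := a \,j (j - 1)(N - j) / (N (N - 1)). $$
Let~$\tau$ be the hitting time of state one, so that~$t_N = E_2 \,\tau$, and let~$T_N := E_N \,\tau$.
For~$S \subset \{2, \ldots, N \}$, let~$T_N f_S (j)$ be the expected time spent in~$S$ before~$\tau$ starting from~$j$, with~$f_S (0) = f_S (1) = 0$.
Setting~$\pi_2 = 1$ and~$(j + 1) \,\pi_{j + 1} = a_j \pi_j$, the usual formula for birth and death chains reads
\begin{equation}
\label{eq:green}
 f_S (j) - f_S (j - 1) = \frac{1}{T_N \,j \,\pi_j} \ \sum_{i \in S, \ i \geq j} \pi_i \quad \hbox{for} \ j \geq 2.
\end{equation}
We write~$f$ when~$S = \{2, \ldots, N \}$, and put~$q := f (2) = t_N / T_N$.
Uniformly in~$j$,
$$ \pi_j = \exp \,(N \,V (j / N) + o (N)) \quad \hbox{where} \quad V (u) := \int_0^u \log \,(a s (1 - s)) \,ds. $$
The function~$V$ decreases on~$[0, u_-]$, increases on~$[u_-, u_+]$ and then decreases.
Also,
$$ V (u_+) = - \log (1 - u_+) - 2 u_+ > 0 = V (0) $$
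by~\eqref{eq:deep}, so~$u_+$ is the only global maximum.
It follows from~\eqref{eq:green} that
$$ t_N = e^{N V (u_+) + o (N)}, \qquad q = e^{N V (u_-) + o (N)} \to 0, \qquad f (\lceil N/2 \rceil) \to 1. $$
For~$S_{\ep} := \{j \geq 2 : |j / N - u_+| > \ep \}$, the increments of~$f_{S_{\ep}}$ are at most~$e^{- cN}$ times those of~$f$ when~$j \leq N u_+$, and at most~$e^{o (N)} / T_N$ otherwise.
Thus
\begin{equation}
\label{eq:rare}
 f_{S_{\ep}} (N) \to 0 \quad \hbox{and} \quad f_{S_{\ep}} (2) = o (q).
\end{equation}

\noindent{\bf Coupled patches} --
Fix~$\lambda > 0$, let~$b = b_N (\lambda)$ and put~$h := (\lambda / t_N)^{1/2}$.
Then~$h$ is exponentially small and
$$ q \,h^2 \,T_N = \lambda, \quad \hbox{so that} \quad h^2 \,T_N \to \infty. $$
Let~$\iota_x \leq b N = O (h)$ be the immigration rate at~$x$, that is, the part of~\eqref{eq:patch} that contains~$b$.
When~$\xi (x) \leq 1$,
\begin{equation}
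\label{eq:immigration}
 \iota_x = h \sum_{y = x \pm 1} \bigg(\frac{\xi (y)}{N u_+} \bigg)^2 + o (h).
\end{equation}
Let~$\mathcal L_N$ be the generator and~$\Delta f (j) := f (j + 1) - f (j)$, with~$\Delta f (N) := 0$. Then
\begin{equation}
\label{eq:generator}
 \mathcal L_N f (\xi (x)) = - T_N^{-1} \,\ind (\xi (x) \geq 2) + q \,\iota_x \,\ind (\xi (x) = 1) + \iota_x \,\Delta f (\xi (x)) \,\ind (\xi (x) \geq 2).
\end{equation}
Call patch~$x$ \emph{$\ep$-regular} when~$\xi (x) = 0$ or~$|\xi (x) / N - u_+| \leq \ep$, and write
$$ \langle \Phi \rangle := E \int_0^{t T_N} \Phi (\xi_s) \,ds. $$
The next two lemmas hold on~$\Z$ and for the process restricted to an interval, uniformly in the initial configuration and for~$t$ in a bounded set.
\begin{lemma}
\label{lem:occupation}
 For fixed~$\ep > 0$ and~$y \neq x$,
\begin{enumerate}
 \item $\langle \ind (\xi (x) = 1) \rangle \leq 1 + C t h T_N$ and~$\langle \ind (\xi (x) = 2) \rangle = O (h^2 T_N)$,
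 \item $\langle \iota_x \,\Delta f (\xi (x)) \,\ind (\xi (x) \geq 2) \rangle = o (1)$,
 \item $\langle \ind (x \ \hbox{is not $\ep$-regular}) \rangle = o (T_N)$,
 \item $\langle \ind (\xi (x) = 1 \ \hbox{and~$y$ is not $\ep$-regular}) \rangle = o (h T_N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
 The numbers of jumps~$j \to j + 1$ and~$j + 1 \to j$ differ by at most one.
 Taking expectations for~$j = 0, 1$ gives the first claim.

 Define~$\tilde f$ like~$f$, with the same~$T_N$ but with birth rates~$a_j + bN$ for~$2 \leq j < N$.
 Since~$a_j \geq c / N$ and~$b$ is exponentially small, \eqref{eq:green} gives~$f \leq \tilde f \leq (1 + o (1)) f$.
 When~$\xi (x) \geq 2$,
 $$ \mathcal L_N (f - \tilde f)(\xi (x)) = \iota_x \,\Delta f + (bN - \iota_x) \,\Delta \tilde f \geq \iota_x \,\Delta f. $$
 The left-hand side is~$o (qh)$ when~$\xi (x) = 1$ and vanishes when~$\xi (x) = 0$.
 Dynkin's formula and the first claim then give the second.
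 Dynkin's formula for~$f_{S_{\ep}}$, with~\eqref{eq:rare} and~$\Delta f_{S_{\ep}} \leq \Delta f$, gives the third.

 For the last claim, each visit of patch~$x$ to state one lasts at most an exponential time with mean one.
 The expected number of visits is~$O (h T_N)$.
 By the first and third claims, all but~$o (h T_N)$ of them, in expectation, begin with a jump from zero at a time when~$y$ is~$\ep / 2$-regular.
 From such a time, $y$ stays~$\ep$-regular for any fixed duration with probability tending to one.
 Indeed, immigration is negligible, and~$u_+$ is a stable equilibrium of the equation~$u' = a u^2 (1 - u) - u$ given by the law of large numbers for one patch~\cite{kurtz}.
\end{proof}
Let~$\mathcal L$ be the generator of the cooperative contact process~$\eta$ with birth rate~$\lambda n_x^2$, restricted to the same interval if there is one.
For a finite set~$Y$ of sites, define coefficients~$c_{Y, Y'}$ and a function~$F_Y$ by
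$$ \mathcal L \,\prod_{x \in Y} \eta (x) = \sum_{Y'} c_{Y, Y'} \prod_{x \in Y'} \eta (x) \quad \hbox{and} \quad F_Y (\xi) := \prod_{x \in Y} f (\xi (x)). $$
\begin{lemma}
\label{lem:moments}
 As~$N \to \infty$,
\begin{equation}
\label{eq:moments}
 E \,F_Y (\xi_{t T_N}) = F_Y (\xi_0) + \sum_{Y'} c_{Y, Y'} \int_0^t E \,F_{Y'} (\xi_{s T_N}) \,ds + o (1).
\end{equation}
 Moreover, for fixed~$t > 0$, the mean of~$f (1 - f)$ at~$\xi_{t T_N} (x)$ tends to zero.
\end{lemma}
\begin{proof}
 Only one patch jumps at a time, so~$\mathcal L_N F_Y = \sum_{x \in Y} F_{Y \setminus x} \,\mathcal L_N f (\xi (x))$.
 At an~$\ep$-regular patch with~$\ep$ small, $f (\xi (y))$ is within~$o (1)$ of~$\eta (y) := \ind (\xi (y) > 0)$.
 By Lemma~\ref{lem:occupation}, the first term of~\eqref{eq:generator} produces the death terms in~\eqref{eq:moments} and the last term is negligible.

 For the middle term, let~$\Psi$ be the multilinear polynomial in the variables~$f (\xi (y))$, $y \neq x$, that equals~$n_x \prod_{y \in Y \setminus x} \eta (y)$ when these variables equal~$\eta (y) \in \{0, 1 \}$.
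 By~\eqref{eq:immigration} and the first and last claims of Lemma~\ref{lem:occupation}, letting~$N \to \infty$ and then~$\ep \to 0$,
 $$ q \,\langle F_{Y \setminus x} \,\iota_x \,\ind (\xi (x) = 1) \rangle = q h \,\langle \Psi \,\ind (\xi (x) = 1) \rangle + o (1). $$
 Write~$\ind_j := \ind (\xi (x) = j)$ and note that
 $$ \mathcal L_N (\Psi \,\ind_1) = \Psi \,(\iota_x \ind_0 - (1 + \iota_x) \,\ind_1 + 2 \cdot \ind_2) + \ind_1 \,\mathcal L_N \Psi, \quad \hbox{where} \quad \langle |\mathcal L_N \Psi| \rangle = O (1). $$
 Multiplying by~$qh$ and using Dynkin's formula and Lemma~\ref{lem:occupation}, we get
 $$ q h \,\langle \Psi \,\ind_1 \rangle = q h \,\langle \Psi \,\iota_x \ind_0 \rangle + o (1)
    = \frac{\lambda}{T_N} \,\Big\langle n_x^2 \,(1 - \eta (x)) \prod_{y \in Y \setminus x} \eta (y) \Big\rangle + o (1). $$
 By the third claim of Lemma~\ref{lem:occupation}, these are the birth terms in~\eqref{eq:moments}.

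 Finally, the time average of the mean of~$f (1 - f)$ tends to zero by the same claim.
 By concavity, $\mathcal L_N (f (1 - f)) \leq |\mathcal L_N f|$, so this mean increases by at most~$Cs + o (1)$ in a time~$s T_N$.
 It thus tends to zero at each fixed~$t > 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:patch}]
 Given~$\xi$, label each patch~$x$ with a one independently with probability~$f (\xi (x))$, and with a zero otherwise.
 The numbers~$E \,F_Y$ are then the moments of the labels.
 Let~$\phi_N$ be the mean of~$f (\xi (0))$ under the upper invariant measure of the patch model.
 By stationarity and Lemma~\ref{lem:occupation},
 $$ \rho_N (b_N (\lambda)) = u_+ \,\phi_N + o (1). $$
 By stationarity and~\eqref{eq:moments}, every limit point of the law of the labels is invariant for~$\mathcal L$.
 Hence
 $$ \limsup \,\phi_N \leq \rho_* (\lambda). $$

 For the lower bound, assume that~$\rho_* (\lambda) > 0$ and take~$\ep, J, T$ and~$\mathcal G$ from Lemma~\ref{lem:criterion} for the cooperative contact process.
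 In the corresponding box, \eqref{eq:moments} is a finite linear system.
 By Gronwall's inequality, the law of the labels at time~$T T_N$ is within~$o (1)$ of the law at time~$T$ of the restricted process~$\eta$ starting from the initial labels.

 Call a patch \emph{established} when~$f (\xi (x)) \geq 1 - \ep / (4J + 2)$, and call an interval good when its set of established patches is a translate of an element of~$\mathcal G$.
 This is an increasing property.
 If~$[- J, J]$ is good, its labels belong to~$\mathcal G$ with probability at least~$1 - \ep / 2$.
 By the last claim of Lemma~\ref{lem:moments}, with probability tending to one, all the patches of the box with label one at time~$T T_N$ are established.
 So for large~$N$, the restricted patch model satisfies the first claim of Lemma~\ref{lem:criterion} with error~$4 \ep$, and the origin has label one at time~$T T_N$ with probability at least~$\rho_* (\lambda) - 2 \ep$.
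 The comparison of Section~\ref{sec:block} gives
 $$ \liminf \,\phi_N \geq (1 - \chi (\ep)) (\rho_* (\lambda) - 2 \ep). $$
 Letting~$\ep \to 0$ proves pointwise convergence.
 The function~$\rho_N$ is nondecreasing~\cite{fl} and the limit is continuous by Corollary~\ref{cor:critical}, so the convergence is uniform on bounded sets.

 Finally, let~$\lambda_e$ be the critical value of~$\rho_*$ and let~$\lambda > \lambda_e$.
 For large~$N$ we have~$b_c (N) \leq b_N (\lambda)$, so
 $$ \limsup \,\rho_N (b_c (N)) \leq u_+ \,\rho_* (\lambda). $$
 By Corollary~\ref{cor:critical}, the right-hand side tends to zero as~$\lambda \downarrow \lambda_e$.
\end{proof}

\end{document}
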